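\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\ep}{\varepsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathscr G}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dirac}{\boldsymbol\delta}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Uniqueness and the Exact Degree of Ill-Posedness\\ of the Inverse Multiphase Stefan Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} In the inverse multiphase Stefan problem, the heat flux on one fixed boundary is to be recovered from the temperature and flux on the other, through an unknown set of free boundaries. We assume that there are no heat sources, that the initial temperature meets the transition temperatures finitely often, and that the measured temperature avoids them. We prove that the flux is then unique in the class of weak solutions, and we find the optimal modulus of conditional stability. On a ball of $W_2^1$ it is $1/\log^*(1/\ep)$, where $\log^*$ is the inverse of the tower function. Thus no estimate with a fixed number of iterated logarithms holds, even for a constant initial temperature. The upper bound is proved by continuing the solution across one free boundary at a time. The lower bound is proved by making the flux build a nest of phase layers, each exponentially thinner than the last. Uniqueness fails if a heat source or infinitely many initial interfaces are allowed.

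\section{Description of Main Results}
\subsection{Introduction and Motivation}
Let $D=(0,\ell)\times(0,T]$. Let $\V=\{v^1<\dots<v^J\}$, with $v^1=0$, be the transition temperatures, and let $\gamma_j>0$ be the latent heats. After Kirchhoff's change of the temperature scale, the multiphase Stefan problem reads
\begin{gather}
\beta(v)v_t-v_{xx}=f\qquad\text{where } v\notin\V,\label{pde}\\
v=v^j,\quad \gamma_j\xi'=|v_x(\xi-0,t)|-|v_x(\xi+0,t)|\qquad\text{on each free boundary $x=\xi(t)$ of level $j$},\\
v(x,0)=\Phi(x),\qquad v_x(0,t)=g(t),\qquad v_x(\ell,t)=p(t).\label{data}
\end{gather}
The set $\V$ cuts the real line into $J+1$ closed intervals, the \emph{phases}. The coefficient $\beta\ge\bar b>0$ is $C^1$ on each phase and may jump between them. The number of free boundaries is not prescribed.

\medskip
\textbf{Inverse Multiphase Stefan Problem (IMSP).} Given $\Phi,f,p$ and the measurement $\Gamma(t)=v(\ell,t)$, recover the flux $g$, and with it the temperature and the free boundaries.
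\medskip

Abdulla and Poggi \cite{AP}, motivated by laser ablation of tissue, replaced the IMSP by minimization of the mismatch in $\Gamma$ over a ball of fluxes. They proved that a minimizer exists and that a finite difference scheme approximates the minimization problem. A multidimensional counterpart is treated in \cite{AP2}. These results leave open whether the minimizer is the true flux, and how far from it the minimizer may be when the measurement is inexact. The present paper answers both questions.

For one phase and a known free boundary, uniqueness goes back to Cannon and Douglas \cite{CD}, and Ghanmi, Mani-Aouadi and Triki \cite{GMT} proved a doubly logarithmic stability estimate. The closest earlier work on uniqueness is that of Gol'dman \cite{G1,G2}, who treated the two-phase version of the IMSP in H\"older classes and in a weak formulation. Our uniqueness theorem allows any number of phases and assumes nothing about the free boundaries for $t>0$. The main new result, however, is the exact modulus of stability. We know of no earlier stability estimate for the IMSP. The familiar instability of inverse problems is logarithmic and is caused by smoothing; see \cite{KRS}. The instability found here is much stronger and has a nonlinear cause.

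Consider a layer of thickness $d$ between two free boundaries of the same level. Both faces are at the transition temperature, so its heat decays like $e^{-ct/d^2}$. Once this heat is gone, the layer cannot erode its neighbour, which can therefore survive with a thickness as small as $e^{-1/d}$. That neighbour protects a still thinner one, and so on. A nest of depth $m$ attenuates a signal by a tower of $m$ exponentials. We show that an admissible flux can build such a nest, and that nothing worse can happen.

The results are formulated in Section~\ref{s:main}. Section~\ref{s:prelim} describes the free boundaries of a weak solution. Uniqueness and stability are proved in Sections~\ref{s:nondeg}--\ref{s:stab}, optimality in Section~\ref{s:opt}, and nonuniqueness in Section~\ref{s:non}.

\subsection{Notation}
Sobolev spaces are denoted as in \cite{LSU}. We write $s^\pm=\max(\pm s,0)$ and $I_\delta=[\delta,\ell-\delta]$. The $k$-fold iterate of the exponential is $\exp_k$, and
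\[
\log^*s=\min\{k\ge0:\ s\le\exp_k(1)\}.
\]
The number $L\ge1$ bounds the $L_\infty$ norms of $\Phi'$, $g$ and $p$ for all solutions under discussion, and $c_*=\max(1,L/\min_j\gamma_j)$. Positive constants $c,C$, and the meaning of ``small $\delta$'', may depend on the coefficients, on $\ell,T,L$ and on the initial data, but not otherwise on $g$.

\subsection{Weak Formulation and the Optimal Control Problem}
Let $b$ be the maximal monotone graph with $b'=\beta$ off $\V$ and with jump $\gamma_j$ at $v^j$.

\medskip
\textbf{Definition.} A \emph{weak solution} of \eqref{pde}--\eqref{data} is a pair of bounded functions $(v,e)$ with $v\in W_2^{1,0}(D)$ and enthalpy $e\in b(v)$ a.e., such that
\[
\iint_D(-e\psi_t+v_x\psi_x-f\psi)\,dx\,dt=\int_0^\ell b(\Phi)\psi(x,0)\,dx+\int_0^T\big(p\,\psi(\ell,t)-g\,\psi(0,t)\big)\,dt
\]
for all $\psi\in W_2^{1,1}(D)$ with $\psi(\cdot,T)=0$.
\medskip

The level sets $\{\Phi=v^j\}$ will always be null, so $b(\Phi)$ is well defined. Existence and uniqueness for the direct problem are classical \cite[Ch.~V, \S9]{LSU}. Put $\Gamma_g(t)=v(\ell,t;g)$. The problem studied in \cite{AP} is to minimize
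\[
\mathscr J(g)=\|\Gamma_g-\Gamma\|^2_{L_2(0,T)}\qquad\text{on}\qquad \G_R=\{g:\ \|g\|_{W_2^1(0,T)}\le R\}.
\]

\subsection{Formulation of the Main Results}\label{s:main}
Our standing assumption is
\begin{equation}\tag{A}
f=0,\qquad p\in L_\infty(0,T),\qquad \Phi\text{ is Lipschitz},\qquad \Phi^{-1}(\V)\text{ is finite}.
\end{equation}

\begin{theorem}\label{t:uniq}
Let $v,\tilde v$ be weak solutions with data $(\Phi,g,p)$ and $(\tilde\Phi,\tilde g,p)$, both satisfying {\rm(A)}, with $g,\tilde g\in L_\infty(0,T)$. Suppose that $v(\ell,\cdot)=\tilde v(\ell,\cdot)=\Gamma$, and that either $p\equiv0$ or $\Gamma(t)\notin\V$ for a dense set of times. Then $g=\tilde g$ a.e.\ and $\Phi=\tilde\Phi$.
\end{theorem}

For fixed $\Phi,p$ and $\kappa>0$, let $\G_R^\kappa$ consist of those $g\in\G_R$ with $\dist(\Gamma_g(t),\V)\ge\kappa$ on $[0,T]$. This condition can be read off the measurement. Define the modulus of stability
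\[
\omega(\ep)=\sup\big\{\|g-\tilde g\|_{L_2(0,T)}:\ g\in\G_R^\kappa,\ \tilde g\in\G_R,\ \|\Gamma_g-\Gamma_{\tilde g}\|_{L_2(0,T)}\le\ep\big\}.
\]

\begin{theorem}\label{t:mod}
\begin{enumerate}[\rm(a)]
\item Under {\rm(A)}, for all $R,\kappa>0$ there is $C$ such that, for all small $\ep$,
\[
\omega(\ep)\le \frac{C}{\log^*(1/\ep)}.
\]
\item For all $\beta,\V,\gamma_j,\ell,T,R$ there are $\phi_0,\kappa,c>0$ such that, for $\Phi\equiv-\phi_0$, $p\equiv0$, $f\equiv 0$ and all small $\ep$,
\[
\omega(\ep)\ge \frac{c}{\log^*(1/\ep)}.
\]
This bound is attained by two smooth fluxes in $\G_R^\kappa$ that coincide outside $[T/2,3T/4]$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Assume {\rm(A)}, and let $g_\dagger\in\G_R^\kappa$ and $\|\Gamma-\Gamma_{g_\dagger}\|_{L_2}\le\ep$ with $\ep$ small. Then every minimizer of $\mathscr J$ lies within $C/\log^*(1/\ep)$ of $g_\dagger$ in $L_2(0,T)$. For the data of Theorem~\ref{t:mod}{\rm(b)}, no reconstruction method has a worst-case error of smaller order. If $\ep=0$, then $g_\dagger$ is the only minimizer, and if also $p\in W_2^1(0,T)$, the whole sequence of discrete optimal controls of \cite{AP} converges to $g_\dagger$ in $L_2(0,T)$.
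\end{corollary}

The hypotheses of \cite{AP} allow a bounded source and any null initial level sets. In that generality the flux is not determined.

\begin{theorem}\label{t:non}
Let $p\equiv0$. In each of the following cases there are data for which infinitely many $g\in\G_R$ produce the same $\Gamma_g$:
\begin{enumerate}[\rm(a)]
\item $f=0$, $\Phi\in C^\infty[0,\ell]$, and $\Phi^{-1}(\V)$ is countable;
\item $f$ and $\Phi$ are constants, and $\Phi\notin\V$.
\end{enumerate}
\end{theorem}

\section{Preliminary Results}\label{s:prelim}
Assumption (A) is in force until Section~\ref{s:non}. Fix a level $j$. Write $u=v-v^j$, $\gamma=\gamma_j$, $b_\pm=b(v^j\pm0)$, and
\[
h^+=(e-b_+)^+,\qquad h^-=(b_--e)^+,\qquad h=h^++h^-,\qquad e=b_-+\gamma\chi+h^+-h^- .
\]
The last identity defines the liquid fraction $\chi\in[0,1]$. Since $v$ is bounded, $cu^\pm\le h^\pm\le Cu^\pm$. The Dirac mass at $x$ is $\dirac_x$. The first lemma collects known facts in the form we need.

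\begin{lemma}\label{l:basic}
\begin{enumerate}[\rm(a)]
\item $|v|\le C$, $|v_x|\le L$, $|v(x,t)-v(x,s)|\le C|t-s|^{1/2}$, and $e\in C([0,T];L_1)$.
\item For two solutions with the same $p$, and a Lipschitz function $\phi(x)\ge0$,
\begin{equation}\label{kato2}
\int_0^\ell|e-\tilde e|\phi\,dx\,\Big|_s^t\le\int_s^t\Big(\phi(0)|g-\tilde g|-\int_0^\ell|v-\tilde v|_x\phi'\,dx\Big)d\tau .
\end{equation}
\item There are measures $\nu^\pm\ge0$ on $[0,\ell]\times(0,T)$, of mass at most $C$, with
\begin{equation}\label{kato}
\partial_th^\pm-\partial_{xx}u^\pm=g^\mp\dirac_0+p^\pm\dirac_\ell-\nu^\pm,\qquad \gamma\chi_t=\nu^+-\nu^- .
\end{equation}
Here test functions $\psi$ need not vanish at $x=0,\ell$, and $-\partial_{xx}u^\pm$ acts as $\iint u^\pm_x\psi_x$.
\item For every $t$, $\chi(\cdot,t)\in\{0,1\}$ a.e.
\item {\rm(Sturm property.)} Mark the parabolic boundary of a rectangle in $\bar D$ with the sign of $2\chi-1$ on the bottom, of $u$ on a side inside $D$, of $-g$ on a side $x=0$, and of $p$ on a side $x=\ell$. Then every alternating sequence of signs of $2\chi-1$ on the top occurs, in the same order, along the parabolic boundary. Only signs taken on sets of positive measure are counted.
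\end{enumerate}
\end{lemma}

\begin{proof}
Smooth $b$ and the data. The classical solutions $v_n$ converge uniformly to $v$, and $b_n(v_n)\rightharpoonup e$ at every time. The function $q=\partial_xv_n$ solves $q_t=(q_x/b_n')_x$, which gives $|v_x|\le L$. As $\int e\,dx$ is bounded, so is $v$. If $|v(x,t)-v(x,s)|=\kappa$, integration of the equation over an interval of length $c\kappa$ containing $x$ gives $c\kappa^2\le2L|t-s|$.

Part (b), and the nonnegativity of the distributions $\nu^\pm$ defined by the first identity in \eqref{kato}, are Kato's inequalities (cf.\ \cite{Ca}). They follow by multiplying the smoothed equations by $\operatorname{sign}(v_n-\tilde v_n)$, respectively by the indicator of $\{\pm(v_n-v^j)>\kappa\}$, and letting $n\to\infty$ and then $\kappa\to0$. Testing with $1$ bounds the masses. The second identity follows by subtraction.

Part (d) is the nonincrease of the mushy region \cite{RB,GZ}; we recall the reason. For constant $g,p$, the implicit scheme $e^k-\tau v^k_{xx}=e^{k-1}$, $e^k\in b(v^k)$, converges in $C([0,T];L_1)$ by the Crandall--Liggett theorem \cite{CL}. Since $v^k_{xx}=0$ a.e.\ on $\{v^k=v^j\}$, we have $e^k=e^{k-1}$ there. So $e^k$ avoids $(b_-,b_+)$ a.e.\ if $e^{k-1}$ does. This proves (d), and the continuity of $e$, for step functions $g,p$. The general case follows by $L_1$ contraction.

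For (e), smooth the problem in the rectangle so that $b_n(v^j)=b_-+\gamma/2$ and no new sequence of signs appears in the data. The assertion for $v_n-v^j$ is Sturm's theorem \cite{Ni,Ma}. The absence of a given sequence of signs in $b_n(v_n)-b_n(v^j)$ survives weak limits.
\end{proof}

An \emph{interface} of level $j$ at time $t$ is a point of $(0,\ell)$ near which $\chi(\cdot,t)$ is not a.e.\ constant. The interfaces form a set $\Sigma(t)$, on which $u=0$. The components of $(0,\ell)\setminus\Sigma(t)$ are the \emph{layers}. A layer is \emph{liquid} if $\chi=1$ on it and \emph{solid} if $\chi=0$. The integral of $h$ over a layer is its \emph{heat}.

\begin{lemma}\label{l:struct}
\begin{enumerate}[\rm(a)]
\item If $\chi(\cdot,s)$ is constant on $(a,a')\subset(0,\ell)$, then for $t>s$ it has the same value on $(a+c_*(t-s),\,a'-c_*(t-s))$.
\item Apart from isolated points, called \emph{collisions}, each point of $D$ has a neighbourhood in which $\Sigma$ is either empty or a single $c_*$-Lipschitz graph $x=\xi(t)$ across which $\chi$ jumps. Such graphs are called \emph{regular}. At a collision, finitely many and at least two regular graphs end, and at most one starts. One graph starts at each point of $\Sigma(0)$.
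\item For small $\delta$, there are at most $C/\delta$ interfaces in $I_\delta$ at any time, and at most $C/\delta$ collisions in $I_\delta\times(0,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $\chi=1$. By \eqref{kato}, $M=h^-+\gamma(1-\chi)$ satisfies $M_t\le u^-_{xx}$ in $D$. Also $|u^-_x|\le c_*M$, because $M\ge\gamma$ where $u<0$. So the integral of $M$ over the shrinking interval does not increase, and it stays zero. The case $\chi=0$ is symmetric.

(b) Since $\chi_t$ is a finite measure, $u(x,\cdot)$ has finitely many sign changes for a.e.\ $x$. Apply the Sturm property between two such vertical lines. It shows that $\#(\Sigma(t)\cap I_\delta)$ is bounded in $t$ for each $\delta$.

Fix $(x_0,t_0)\in D$. By (a), the section at time $t_0$ of the closure of $\Sigma$ lies within $c_*(t_0-s)$ of $\Sigma(s)\cup\{0,\ell\}$, for every $s<t_0$. Hence this section is locally finite. Choose a small rectangle around $(x_0,t_0)$ that contains no point of the section other than $x_0$, and whose lateral sides avoid the closure of $\Sigma$. By the Sturm property, the number $n(t)$ of interfaces in the rectangle is nonincreasing and has constant parity. Since $n(t_0)\le1$, it is constant for $t\ge t_0$. It is also constant for $t<t_0$ close to $t_0$. While $n$ is constant, the interfaces move continuously by $L_1$ continuity of $\chi$, and hence with speed at most $c_*$ by (a). The collisions are the points where $n(t_0-0)>n(t_0)$. The argument for $t\ge t_0$ also applies at $t_0=0$.

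(c) Follow an interface backward in time. Whenever a collision is reached, continue along the leftmost graph that ends there. This gives a $c_*$-Lipschitz \emph{interface curve}, along which the value of $\chi$ on the left does not change. The curve terminates on $\Sigma(0)$ or on a lateral side of $D$.

Curves drawn from different interfaces at the same time are disjoint in the open strip. The same holds, up to their starting points, for the curves drawn from different collisions along the rightmost incoming graph. In either family at most $\#\Sigma(0)$ curves terminate on $\Sigma(0)$. Each of the others travels a distance at least $\delta$, and so carries at least $\delta$ of the measure $|\chi_t|$, whose total mass is at most $C$.
\end{proof}

\begin{lemma}\label{l:bal}
\begin{enumerate}[\rm(a)]
\item On a regular graph, $|u(\xi(t)-\ep,t)|/\ep$ and $|u(\xi(t)+\ep,t)|/\ep$ converge weakly-$*$ as $\ep\downarrow0$ to functions $q^l,q^r\ge0$, and
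\begin{equation}\label{stefan}
\gamma\xi'=q^l-q^r .
\end{equation}
\item Let $\Lambda(t)$ be a layer. At an end point of $\Lambda$, denote by $q^{\rm in}$ and $q^{\rm out}$ the values of $q$ on the inner and outer side. In $D$, away from collisions,
\begin{align}
\partial_t(h1_\Lambda)-\partial_{xx}(|u|1_\Lambda)&=-\textstyle\sum q^{\rm in}\dirac_{\xi(t)},\label{heat}\\
\partial_t((h+\gamma)1_\Lambda)-\partial_{xx}(|u|1_\Lambda)&=-\textstyle\sum q^{\rm out}\dirac_{\xi(t)},\label{mass}
\end{align}
where the sums are over the end points.
\item Let $\alpha<\xi$ be interface curves on $(s,t)$; we also allow $\alpha\equiv0$, and $\xi\equiv\ell$ if $p=0$. Let $H^\pm=\int_\alpha^\xi h^\pm dx$. Let $Q^+$ {\rm(}$Q^-${\rm)} be the sum of $q^{\rm in}$ over those of the two curves whose inner side is liquid {\rm(}solid{\rm)}. Then
\begin{equation}\label{balance}
H^\pm(t)+\int_s^tQ^\pm d\tau\le H^\pm(s)+1_{\{\alpha\equiv0\}}\int_s^tg^\mp d\tau .
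\end{equation}
If the last term vanishes, and the part of $h^\pm$ between the curves stays supported in a fixed interval of length $d$, then
\begin{equation}\label{decay}
H^\pm(t)\le2H^\pm(s)\exp(-c(t-s)/d^2).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{kato}, both measures $\nu^\pm$ vanish inside layers. Suppose that the left side of $\xi$ is liquid. Test the equation for $h^+$ with $\theta(t)(1-|x-\xi(t)|/\ep)^+$. The term containing $h^+$ is $O(\ep)$, because $h^+\le C\ep$ on a strip of width $2\ep$. The term containing $u^+_x$ equals $\int\theta\,u(\xi-\ep,t)\ep^{-1}dt$. So $q^l$ exists and $\nu^+=q^l\,dt$ on the graph. Likewise $\nu^-=q^r\,dt$. Now \eqref{stefan}--\eqref{mass} are restatements of \eqref{kato}. The other orientation is symmetric.

For (c), test \eqref{kato} with $\phi(x)\zeta_\ep$, where $\phi\ge0$ is smooth. Here $\zeta_\ep=0$ outside the region, and inside it is the minimum of $1$ and $\ep^{-1}$ times the distance in $x$ to the bounding interface curves. The term with $\partial_t\zeta_\ep$ is again $O(\ep)$. The term with $\partial_x\zeta_\ep$ is nonpositive up to $O(\ep)$, and on regular arcs it converges to $-\int q^{\rm in}\phi\,dt$ on the edges of the corresponding sign. The choice $\phi=1$ gives \eqref{balance}. For \eqref{decay}, let the interval be $[x_0,x_0+d]$ and take $\phi=\cos(\pi(x-x_0)/4d)$ on it. Then
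\[
\frac{d}{dt}\int_\alpha^\xi h^\pm\phi\le\int_\alpha^\xi u^\pm\phi''\le-\frac{c}{d^2}\int_\alpha^\xi h^\pm\phi .\qedhere
\]
\end{proof}

We shall use a standard barrier (cf.\ \cite{Kr}). Let $y(t)$ be piecewise linear with $|y'|\le S$. Put $\psi=\big[(1-(x-y(t))^2/r^2)^+\big]^2$ and $A=C(r^{-2}+S^2)$. On its support, the \emph{tube} of radius $r$ around $y$, we have $\psi_{xx}=(8-12\sqrt\psi)/r^2$ and $|\psi_t|\le4S\sqrt\psi/r$. Hence, for $\mu$ in a fixed compact subset of $(0,\infty)$ and $C$ large,
\begin{equation}\label{tube}
\psi_{xx}+\mu A\psi-\mu|\psi_t|\ge0 .
\end{equation}
Suppose that the tube contains no interface of level $j$. Where $|u|$ is small, $v$ is then a classical solution of \eqref{pde}. So the maximum principle gives, for small $\kappa>0$,
\begin{equation}\label{tube2}
|u|\ge\kappa\psi\ \text{ at time }s\quad\Longrightarrow\quad |u(y(t),t)|\ge\kappa e^{-A(t-s)}\ \text{ for }t\ge s .
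\end{equation}

Finally we quote the two-sphere one-cylinder inequality of Escauriaza, Fern\'andez and Vessella \cite[Theorem~2(2)]{EFV}, rescaled and in one dimension.

\begin{lemma}\label{l:efv}
Suppose that $C^{-1}\le a\le C$ and $|a(x,t)-a(y,s)|\le C(|x-y|+|t-s|^{1/2})$. Let $r\le1$, and let $|U_t-(aU_x)_x|\le C|U_x|$ and $|U|\le C$ in $(x_0-4r,x_0+4r)\times(t_0-16r^2,t_0]$. Then, with $C'$ and $\theta\in(0,1)$ depending only on $C$,
\[
\frac1r\int_{|x-x_0|<r}U^2(x,t_0)\,dx\le C'\Big(\frac1r\int_{|x-x_0|<r/2}U^2(x,t_0)\,dx\Big)^\theta .
\]
\end{lemma}

\section{Proofs of the Main Results}
\subsection{Nondegeneracy of the Layers}\label{s:nondeg}
A wide layer with almost no heat would block the signal. We first show that such a layer cannot arise, whatever the history of the flux.

\begin{lemma}\label{l:nondeg}
Let $\delta$ be small, $0<\rho\le\exp(-\delta^{-2})$, $x\in I_\delta$ and $t\ge\rho^2$. If $\dist(x,\Sigma(t-\rho^2))\ge\rho$, then $|u(x,t)|\ge\exp(-\rho^{-5})$.
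\end{lemma}

\begin{proof}
Put $r=\rho^2$ and $t_0=t-r$. Let $N\le C/\delta$ bound the numbers of interfaces and collisions in $I_{\delta/4}$. Call the components of $\operatorname{int}I_{\delta/4}\setminus\Sigma(s)$ \emph{pieces}. Choose $0\le\phi\le1$, equal to $1$ on $I_{\delta/2}$ and supported in $I_{\delta/3}$, with $\int|\phi''|\le C/\delta$. For a piece $\Lambda(s)$ put
\[
\mathfrak m(s)=\int_{\Lambda(s)}(h+\gamma)\phi\,dx .
\]

Start with the piece $\Lambda(t_0)$ containing $x$, so that $\mathfrak m(t_0)\ge\gamma\rho$, and follow it backward in time. Between collision times its end points are $c_*$-Lipschitz, and $\mathfrak m'\le\int_\Lambda|u||\phi''|$ by \eqref{mass}. At a collision time it splits into at most $N+1$ pieces. We follow the one with the largest limit of $\mathfrak m$. We stop at the latest time $t_1\le t_0$ at which $|u|\ge4Lr$ at some point $y_1\in\Lambda(t_1)\cap I_{\delta/3}$. Until then
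\[
\mathfrak m(s)\ge\gamma\rho(N+1)^{-N}-Cr/\delta .
\]
Since $\rho\le\exp(-\delta^{-2})$ and $\delta$ is small, this gives $|\Lambda(s)|\ge6r$. In particular the piece does not disappear. The procedure stops at $s=0$ at the latest, because each of the finitely many initial layers contains a fixed point where $u\ne0$.

For $t_0\le s\le t$, define $\Lambda(s)$ by moving the ends of $\Lambda(t_0)$ inward with speed $c_*$. By Lemma~\ref{l:struct}(a) it contains no interface, and it contains $(x-\rho/2,x+\rho/2)$. On the whole of $[t_1,t]$, each end of $\Lambda(s)$ moves inward with speed at most $c_*$.

Divide $[t_1,t]$ into equal steps of length between $r/2c_*$ and $r/c_*$. Define a path $y$ with $y(t_1)=y_1$ as follows. In each step it moves linearly to the point that is the midpoint of $\Lambda$ at the beginning of that step. In the last step it moves to $x$ instead. At the beginning of a step, the path is at distance at least $2r$ from the ends of $\Lambda$, and its target is at distance at least $3r$. The ends move inward by at most $r$ during the step. So the tube of radius $r$ around $y$ lies in $\Lambda$.

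We have $|y'|\le C/r$, and $|u|\ge2Lr$ on the bottom of the tube. Now \eqref{tube2} gives $|u(x,t)|\ge2Lr\exp(-C/r^2)\ge\exp(-\rho^{-5})$.
\end{proof}

\subsection{Separation of the Free Boundaries}
In this subsection and the next, $v$ and $\tilde v$ are two solutions as in Theorem~\ref{t:uniq}, except that their traces $\Gamma,\tilde\Gamma$ at $x=\ell$ may differ. The number $\delta$ is small. The integer $n\le C/\delta$ bounds, at all times and for each solution, the number of interfaces of all levels in $I_{\delta/2}$.

\begin{lemma}\label{l:sep}
Let $W\subset(0,T)$ be an interval of length $\delta$ such that $v,\tilde v\notin\V$ on $[\ell-\delta,\ell]\times W$. There are a number $\eta$ with $1/\exp_{2n+2}(1/\delta)\le\eta\le\exp(-\delta^{-3})$, and a closed interval $W_*\subset W$ of length $\eta$, with the following property. During $W_*$, all interfaces of $v$ in $[3\delta/4,\ell)$ lie on regular graphs $\xi_1>\xi_2>\dots$, at most $n$ in number, and with $\xi_0=\ell$ we have
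\[
\xi_k-\xi_{k+1}\ge\eta .
\]
The same holds for $\tilde v$, with graphs $\tilde\xi_k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:struct}(c), some $W_0\subset W$ of length $\delta^3$ contains no collision of either solution in $I_{\delta/4}$. Let $\xi_k$ be the graphs that lie in $I_{\delta/2}$ at the beginning of $W_0$. They stay in $I_{\delta/4}$, and no other graph reaches $3\delta/4$. Put
\[
\eta_0=\exp(-\delta^{-3}),\qquad \eta_k=\exp(-\eta_{k-1}^{-6}).
\]
Obtain $W_k$ by removing an interval of length $\eta_{k-1}$ from each end of $W_{k-1}$. We claim that $\xi_k-\xi_{k+1}\ge\eta_k$ on $W_k$. This is clear for $k=0$.

Assume the claim for $k-1$, and write $d=\eta_{k-1}$. If $\xi_k$ and $\xi_{k+1}$ have different levels, their distance is at least $c$, since $|v_x|\le L$. So let them have the same level. Let $t\in W_k$, $r=d/10$ and $\tau=r/c_*$. Lemma~\ref{l:nondeg}, with $\delta/8$ in place of $\delta$ and $\rho=d/4$, gives
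\[
|u(x,t)|\ge\exp(-(4/d)^5)\qquad\text{for }|x-\xi_k(t)-d/2|\le r .
\]
Let $y$ move linearly from $\xi_k(t)+d/2$ to $\xi_k(t)-d/4$ during $[t,t+\tau]$. The tube of radius $r$ around $y$ stays to the left of $\xi_{k-1}$, and its top lies to the left of $\xi_k$.

Test \eqref{heat}, for the layer to the right of $\xi_k$, with $\Psi=e^{A(s-t)}\psi(x,s)$. By \eqref{tube} with $\mu=h/|u|$, we have $h\Psi_s+|u|\Psi_{xx}\ge0$. The term at time $t+\tau$ vanishes. Therefore
\[
e^{A\tau}\int_t^{t+\tau}q^r\,ds\ge\int h\psi(x,t)\,dx\ge cr\exp(-(4/d)^5),
\]
where $q^r$ is taken on $\xi_k$ and $A\tau\le C/d$. The layer $(\xi_{k+1},\xi_k)$ still exists at time $t+\tau$. So \eqref{mass} gives
\[
C\big(\xi_k(t)-\xi_{k+1}(t)\big)\ge\int_{\xi_{k+1}(t)}^{\xi_k(t)}(h+\gamma)\,dx\ge\int_t^{t+\tau}q^r\,ds .
\]
The claim follows. The same argument applies to $\tilde v$. Take $\eta=\eta_n$ and $W_*\subset W_n$, and note that $1/\eta_0\le\exp_2(1/\delta)$ and $1/\eta_k\le\exp_2(1/\eta_{k-1})$.
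\end{proof}

\subsection{Continuation across the Free Boundaries}
\begin{lemma}\label{l:cont}
Let $W\subset(0,T)$ be an interval of length $\delta$ on which
\[
\dist(\Gamma,\V)>2L\delta,\qquad|\Gamma-\tilde\Gamma|\le1/\exp_{7n+8}(1/\delta).
\]
Then $\|e(\cdot,t_*)-\tilde e(\cdot,t_*)\|_{L_1(0,\ell)}\le C\delta$ for some $t_*\in W$.
\end{lemma}

\begin{proof}
\emph{Step 1: a linear equation.} Put $w=v-\tilde v$, $z=e-\tilde e$, and
\[
Y(x,t)=\int_0^\ell(y-x)^+z(y,t)\,dy\qquad(x>0).
\]
Then $Y=0$ for $x\ge\ell$. For $x<\ell$, the weak formulation gives $Y_{xx}=z$ and $Y_t=w-w(\ell,t)$.

For a phase $P$, let $\beta_P$ be a Lipschitz extension of $\beta|_P$, bounded between positive constants on the range of the solutions. Put $\mu_P=\int_0^1\beta_P(\tilde v+sw)\,ds$, and extend it by $\mu_P(\ell,t)$ for $x>\ell$. By Lemma~\ref{l:basic}(a), $a=1/\mu_P$ satisfies the hypotheses of Lemma~\ref{l:efv}. We have
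\[
Y_{xx}-\mu_PY_t=F_P:=\big(z-\mu_Pw+\mu_Pw(\ell,t)\big)1_{\{x<\ell\}} .
\]
Note that $z=\mu_Pw$ wherever both solutions are in phase $P$.

\emph{Step 2: propagation at a fixed time.} Let $\rho$ be small and $\rho\le x_1<x_0\le\ell$. Put $Q=(x_1-\rho,\ell+1)\times(t_0-\rho^2,t_0)$, with $\rho^2\le t_0\le T$. We claim that, for $\ep\le1$,
\begin{equation}\label{prop}
\sup_{x\ge x_0}|Y(x,t_0)|+\|F_P\|_{L_2(Q)}\le\ep\quad\Longrightarrow\quad\sup_{x\ge x_1}|Y(x,t_0)|\le C\ep^{\exp(-C/\rho)} .
\end{equation}
Let $Y^1$ solve $Y^1_{xx}-\mu_PY^1_t=F_P$ in $Q$, with zero data on the parabolic boundary. Multiplying by $Y^1_{xx}/\mu_P$ gives $\sup_t\|Y^1_x\|_{L_2}\le C\ep$, and hence $|Y^1|\le C\ep$. The function $U=Y-Y^1$ is bounded and solves $U_t=(aU_x)_x-a_xU_x$.

Apply Lemma~\ref{l:efv} with $r=\rho/4$, first with centre $x_0+r/2$, and then with the centre moved left by $r/2$ each time. After at most $C/\rho$ applications, the mean square of $Y(\cdot,t_0)$ on each interval of the chain is at most $C\ep^{\exp(-C/\rho)}$. Since $|Y_x|\le C$, this proves \eqref{prop}.

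\emph{Step 3: induction over the interfaces.} Lemma~\ref{l:sep} applies on $W$. Write $W_*=[t_*-\eta,t_*]$. For $0\le k\le n+1$ put
\[
\ep_k=1/\exp_{5(n+1-k)}(\eta^{-2}),\qquad W^k=\big[t_*-\eta+\tfrac{k\eta}{n+2},\,t_*\big].
\]
Then $|\Gamma-\tilde\Gamma|\le\ep_0$ on $W$, and all $\ep_k\le\eta^2$. Consider the following statement about the times $t\in W^k$.

\begin{quote}
$(H_k)$\quad For $0\le i\le k$, the graphs $\xi_i,\tilde\xi_i$ exist and exceed $3\delta/2$, they satisfy $|\xi_i-\tilde\xi_i|\le\ep_k$, and the phases immediately to their left coincide. Moreover $|Y|+|w|\le\ep_k$ on $[\min(\xi_k,\tilde\xi_k),\ell]$.
\end{quote}

The statement $(H_0)$ holds. Assume $(H_k)$ with $k\le n$. Let $P$ be the common phase to the left of $\xi_k$ and $\tilde\xi_k$. Put $\zeta=\max(\xi_{k+1},\tilde\xi_{k+1},\delta)$, omitting any graph that does not exist.

Between $\zeta$ and $\min(\xi_k,\tilde\xi_k)$, both solutions are in phase $P$. Further to the right, $|z|\le C|w|\le C\ep_k$ outside a set of length at most $n\ep_k$. Hence $\|F_P\|_{L_2}\le C\ep_k^{1/4}$ on $\{x>\zeta(t),\ t\in W^k\}$.

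Take $\rho=1/\exp_2(1/\ep_{k+1})$, so that $1/\ep_k=\exp_3(1/\rho)$. For $t_0\in W^{k+1}$, apply \eqref{prop} with $x_0=\min(\xi_k,\tilde\xi_k)(t_0)$ and $x_1=\zeta(t_0)+2\rho$. This is allowed because $\zeta$ moves by less than $\rho$ in time $\rho^2$. We obtain $|Y(\cdot,t_0)|\le\rho^3$ on $[\zeta+2\rho,\ell]$.

Now $Y_{xx}=z$ has the sign of $w$, $|z|\ge\bar b|w|$, and $|w_x|\le2L$. A second difference of $Y$ with step $\rho/2$ therefore gives
\begin{equation}\label{wsmall}
|Y|+|w|\le C\rho\qquad\text{on }[\zeta(t),\ell],\quad t\in W^{k+1}.
\end{equation}

Suppose first that $\zeta(t_*)\le2\delta$, as is certainly the case when $k=n$. Then
\[
\|z(\cdot,t_*)\|_{L_1}\le C\delta+C\rho+Cn\ep_k\le C\delta,
\]
and the lemma is proved.

Otherwise $\zeta>7\delta/4$ on $W_*$. Fix $t\in W^{k+1}$. By symmetry we may assume that $\zeta(t)=\xi_{k+1}(t)$. Let $j$ be the level of this graph. By \eqref{wsmall}, $|\tilde v(\zeta(t),t)-v^j|\le C\rho$. Put $\sigma=\ep_{k+1}^2$, so that $C\rho<\exp(-\sigma^{-5})$. By Lemma~\ref{l:nondeg}, $\tilde v$ has an interface of level $j$ within $\sigma$ of $\zeta(t)$ at time $t-\sigma^2$. It lies on some graph $\tilde\xi_i$, and $|\tilde\xi_i(t)-\zeta(t)|\le2\sigma$.

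For $i\le k$ we would have $\tilde\xi_i\ge\zeta+\eta-\ep_k$. For $i\ge k+2$ we would have $\tilde\xi_i\le\zeta-\eta$. Hence $i=k+1$. So $\xi_{k+1}$ and $\tilde\xi_{k+1}$ are within $2\sigma$ of each other and have the same level. They have the same phase $P$ on the right, and therefore the same phase on the left. Together with \eqref{wsmall} and the Lipschitz bounds on $Y$ and $w$, this gives $(H_{k+1})$.
\end{proof}

\subsection{Uniqueness and the Stability Estimate}\label{s:stab}
\begin{proof}[Proof of Theorem~\ref{t:uniq}]
Let $\Gamma(t)\notin\V$. For all small $\delta$, Lemma~\ref{l:cont} applies on an interval adjacent to $t$. Letting $\delta\to0$ gives $e(\cdot,t)=\tilde e(\cdot,t)$. If such times are dense, then $e\equiv\tilde e$. Hence $\Phi=\tilde\Phi$, and $g=\tilde g$ by the weak formulation.

If $p\equiv0$, reflect $v$ evenly about $x=\ell$. This gives a solution on $(0,2\ell)$ that satisfies (A). By symmetry $\ell$ is never an interface. By Lemma~\ref{l:struct}, for all but finitely many $t>0$ the point $(\ell,t)$ has a neighbourhood free of interfaces. At these times $\Gamma(t)\notin\V$ by Lemma~\ref{l:nondeg}, so the first case applies.
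\end{proof}

The height of the tower in Lemma~\ref{l:cont} is proportional to $n$. To obtain the sharp modulus we need a better count than that of Lemma~\ref{l:struct}(c).

\begin{lemma}\label{l:count}
Let $g\in\G_R$, and let $\Gamma_g(t)\notin\V$ on $[0,T]$. Then at each time there are at most $C\delta^{-1/2}$ interfaces in $I_\delta$.
\end{lemma}

\begin{proof}
Fix a level and a time $t$, and draw the interface curves from the points of $\Sigma(t)\cap I_\delta$. None terminates on $x=\ell$, and boundedly many terminate on $\Sigma(0)$. The rest are consecutive curves $\xi_1>\dots>\xi_N$, which terminate on $x=0$ at times $t_1\le\dots\le t_N$.

Let $k<N$, and suppose that the left side of $\xi_k$ is liquid. Apply \eqref{balance} to $(0,\xi_k)$ on $(t_k,t_{k+1})$, and then to $(\xi_{k+1},\xi_k)$ on $(t_{k+1},t)$. With \eqref{stefan} this gives
\[
\gamma\delta\le\gamma\xi_k(t)\le\int_{t_k}^tq^l\,ds\le\int_{t_k}^{t_{k+1}}g^-\,ds .
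\]
If the left side is solid, the same holds with $g^+$. The two cases alternate, so $g$ has a zero in each interval $\Delta_k=[t_k,t_{k+2}]$. Therefore
\[
\gamma\delta\le\int_{\Delta_k}|g|\le|\Delta_k|^{3/2}\|g'\|_{L_2(\Delta_k)} .
\]
Take square roots and sum over odd $k\le N-2$. H\"older's inequality gives $\frac{N-2}2(\gamma\delta)^{1/2}\le T^{3/4}R^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mod}{\rm(a)}]
The functions in $\G_R$ are uniformly bounded, so $L$ is fixed. Let $g,\tilde g$ be as in the definition of $\omega(\ep)$. By Lemma~\ref{l:basic}(a) and interpolation, $|\Gamma_g-\Gamma_{\tilde g}|\le C\ep^{1/2}$. For small $\ep$ both traces therefore avoid $\V$, and Lemma~\ref{l:count} lets us take $n\le C\delta^{-1/2}$.

Put $\delta=C_1(\log^*(1/\ep))^{-2}$ with $C_1$ large. Then $C\ep^{1/2}\le1/\exp_{7n+8}(1/\delta)$, so Lemma~\ref{l:cont} applies on every interval of length $\delta$. The function
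\[
G(t)=\int_0^t(g-\tilde g)\,ds=-\int_0^\ell(e-\tilde e)(x,t)\,dx
\]
is thus at most $C\delta$ in absolute value somewhere in each such interval. Since it is Lipschitz, $|G|\le C\delta$ on $[0,T]$. Finally,
\[
\|g-\tilde g\|_{L_2}^2=\|G'\|_{L_2}^2\le C\|G\|_{L_2}\|G\|_{W_2^2}\le C\delta .\qedhere
\]
\end{proof}

\subsection{Optimality of the Stability Estimate}\label{s:opt}
Let $p=0$ and $\Phi\equiv-\phi_0$, with $0<\phi_0\le1$. We use only the level $v^1=0$. All fluxes will satisfy $|g|\le1$, so the constants of Section~\ref{s:prelim}, in particular the one in \eqref{decay}, do not depend on $\phi_0$.

Fix $\varpi\in C_c^\infty(0,1)$ with $\varpi\ge0$ and $\int\varpi=1$. Given times $0=t_0<t_1<\dots$, \emph{durations} $\tau_k\le(t_k-t_{k-1})/2$ and \emph{depths} $0<s_k\le\ell/4$, put
\[
g(t)=(-1)^k\gamma s_k\tau_k^{-1}\varpi\big((t-t_{k-1})/\tau_k\big)\qquad\text{on }[t_{k-1},t_k].
\]
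Odd pulses heat the boundary and even pulses cool it. By the Sturm property, each pulse raises the number of interfaces by at most one, and this number does not increase while $g=0$.

Number the interfaces $\xi_1>\xi_2>\dots$ and the layers $\Lambda_0,\Lambda_1,\dots$ from right to left, and put $\xi_0=\ell$. Let $H_i$ be the heat of $\Lambda_i$. With $c$ from \eqref{decay}, define
\[
\ep_0=H_0(0)\le C\phi_0,\qquad\ep_k=2\gamma s_k\exp(-c\tau_k/s_k^2),\qquad E_k=2(\ep_{k-1}+\ep_k)/\gamma .
\]

\begin{lemma}\label{l:write}
Suppose that there are $k-1$ interfaces at time $t_{k-1}$, and that $\Lambda_0$ is solid. The following statements hold on $[t_{k-1},t_k]$ for as long as $\Lambda_0,\dots,\Lambda_{k-1}$ keep positive length. They do keep positive length if there are $k$ interfaces at time $t_k$.
\begin{enumerate}[\rm(a)]
\item For $i<k$, $H_i$ is nonincreasing. For $1\le i<k$, the distance travelled by $\xi_i$ to the right is at most $1/\gamma$ times the decrease of $H_i$. The distance travelled to the left is at most $1/\gamma$ times the decrease of $H_{i-1}$.
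\item There is at most one new interface $\xi_k$, and $\xi_k\le s_k$. We put $\xi_k=H_k=0$ when it is absent.
\item $H_k(t_k)\le\ep_k$ and $\gamma|\xi_k(t_k)-s_k|\le\ep_k+H_{k-1}(t_{k-1})$.
\end{enumerate}
Statement {\rm(a)} also holds for all existing layers on any interval where $g=0$, for as long as they keep positive length.
\end{lemma}

\begin{proof}
We may assume that $k$ is odd, so that $g\le0$. Prefix a plus sign to the signs of $2\chi(\cdot,t)-1$. By the Sturm property, the number of sign changes in this sequence is nonincreasing. It equals $k$ at time $t_{k-1}$, and it is at least the number of interfaces. By $L_1$ continuity of $\chi$, it equals $k$ exactly as long as the old layers keep positive length. During this time $\xi_1,\dots,\xi_{k-1}$ are regular graphs, and at most one liquid layer lies to the left of the solid layer $\Lambda_{k-1}$.

Part (a) follows from \eqref{stefan} and \eqref{balance}. For $\Lambda_{k-1}$ we apply \eqref{balance} to $h^-$ on $(0,\xi_{k-1})$, where the boundary term $g^+$ vanishes. The proof for $g=0$ is the same.

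Next, the quantity $\int_0^{\xi_{k-1}}(e-b_-)\,dx=\gamma\xi_k+H_k-H_{k-1}$ has derivative $-g+q^l$. Here $q^l$ is taken on $\xi_{k-1}$, and it is zero if $k=1$. By \eqref{balance},
\[
0\le\int_{t_{k-1}}^tq^l\,ds\le H_{k-1}(t_{k-1})-H_{k-1}(t).
\]
Hence
\[
\int_{t_{k-1}}^t|g|\,ds-H_{k-1}(t_{k-1})\le\gamma\xi_k(t)+H_k(t)\le\int_{t_{k-1}}^t|g|\,ds\le\gamma s_k .
\]
This proves (b). After the pulse, \eqref{decay} applies to $h^+$ on $(0,\xi_{k-1})$ with $d=s_k$, for a time at least $\tau_k$. This proves (c).
\end{proof}

By induction on $k$, the lemma has two consequences. Suppose that $K$ pulses have been applied and that $g=0$ on $[t_K,t]$.
\begin{itemize}
\item[(W1)] If there are $K$ interfaces at time $t$, then $H_k\le\ep_k$ and $|\xi_k-s_k|\le E_k$ on $[t_k,t]$, for $1\le k\le K$.
\item[(W2)] If $s_k-s_{k+1}>E_k+E_{k+1}$ for $k<K$, $s_K>E_K$ and $E_1\le\ell/4$, then there are $K$ interfaces at time $t$.
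\end{itemize}
For (W2), note that the estimates of the lemma prevent any old layer from shrinking to a point, and that (c) forces each new layer to be present at the end of its time interval.

\begin{proof}[Proof of Theorem~\ref{t:mod}{\rm(b)}]
\emph{Step 1: the pulses.} Let $a>0$ be small and $m=2^{k_0}$ large. Put
\[
\lambda=\frac a{4m^2},\qquad\tau=\frac T{32m},\qquad K=k_0+2m,\qquad B=\Big[-\frac\lambda{4m},\frac\lambda{4m}\Big]^{2m-1}.
\]
For $y\in B$, define a flux with $K$ pulses and $t_k-t_{k-1}=2\tau_k$ by
\begin{align*}
s_k&=a4^{-k},&\tau_k&=2^{-k}T/32&&(1\le k\le k_0),\\
s_{k_0+i}&=\lambda-y_1-\dots-y_{i-1},&\tau_{k_0+i}&=\tau&&(1\le i\le2m).
\end{align*}
Then $t_K<T/4$, and we put $g=0$ after $t_K$. The last $2m$ depths lie in $[\lambda/2,3\lambda/2]$, while $s_{k_0}=4\lambda$. The first $k_0$ pulses serve to shield the others from the cold bulk $\Lambda_0$.

The second flux $\tilde g$ equals $g$ up to time $T/2$. It then has $m$ further pulses of duration $\tau$, each followed by a rest of length $\tau$, with depths $\lambda/4-i\lambda/8m$ for $0\le i<m$. After these it vanishes. We have
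\[
\|\tilde g'\|_{L_2}^2\le C\sum s_k^2\tau_k^{-3}\le Ca^2,\qquad\|g-\tilde g\|_{L_2}^2\ge cm\lambda^2/\tau\ge ca^2m^{-2}.
\]
Fix $a$ so small that both fluxes lie in $\G_R$ and are bounded by $1$, and that $\ep_k\le\gamma s_k/1000$ for $k\le k_0$. This can be done independently of $m$, since $\tau_k/s_k^2=c8^k/a^2$. Then fix $\phi_0$ so that $\ep_0\le\gamma a/1000$. We obtain $E_k\le s_k/100$ for $k\le k_0$. For $k\ge k_0$ we have $\ep_k\le\exp(-cm^3)$. Thus $E_k\le E:=e^{-m}$ for $k>k_0$ when $m$ is large.

\emph{Step 2: prescribing the thicknesses.} Define
\[
d_1=\lambda/8m,\qquad d_{q+1}=\exp(-1/d_q),\qquad d_i^*=d_{\min(i,2m-i)}\quad(1\le i\le2m-1).
\]
Let $O$ be the set of $y\in B$ for which there are $K$ interfaces at time $T/2$. For $y\in O$, let $F_i(y)$ be the length of $\Lambda_{k_0+i}$ at that time. We claim that $F(y)=d^*$ for some $y\in O$.

By (W1), $|F_i(y)-y_i|\le2E$ on $O$. By (W2), $y\in O$ whenever all $y_i>2E$. By \eqref{kato2}, $\chi(\cdot,T/2)$ depends continuously on $y$ in $L_1$, and it never has more than $K$ jumps. Hence $O$ is relatively open and $F$ is continuous on $O$. Moreover, $\min_iF_i\to0$ when $y\in O$ approaches a point of $B\setminus O$, because by (W1) the remaining layers have lengths bounded below.

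Consequently the function $\vartheta$, equal to $\min(1,\min_iF_i/d_m)$ on $O$ and to $0$ on $B\setminus O$, is continuous on $B$. So is the map $\hat F$ with components
\[
\hat F_i(y)=\vartheta F_i(y)+(1-\vartheta)(y_i-2E).
\]
Since $|\hat F_i-y_i|\le2E\le\lambda/8m$, the map $y\mapsto y-\hat F(y)+d^*$ sends $B$ into itself. By Brouwer's theorem, $\hat F(y)=d^*$ for some $y$.

If $y\notin O$, then some $\hat F_i=y_i-2E\le0$. If $y\in O$ and $\vartheta<1$, then some $\hat F_i\le F_i<d_m$. Both are impossible. So $\vartheta=1$ and $F(y)=d^*$. Fix this $y$.

\emph{Step 3: the nest loses its heat.} For $0\le q\le m$, say that $\Lambda_{k_0+q}$ and $\Lambda_{K-q}$ have \emph{rank} $q$. Put $T_q=t_K+qT/4m\le T/2$. We claim that
\begin{equation}\label{rank}
\text{each layer of rank $q$ has heat at most $\gamma d_{q+1}/10$ on $[T_q,T/2]$.}
\end{equation}
For $q=0$ this follows from (W1). Assume it for $q-1$, and consider the interval formed by the layers of rank at least $q$. Its length at time $T/2$ is at most $3d_q$. By Lemma~\ref{l:write}(a), each of its two ends travels inward by at most $d_q/10$ during $[T_{q-1},T/2]$. Throughout that period it therefore lies in a fixed interval of length $4d_q$.

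By \eqref{decay}, the heat of a layer of rank $q$ at time $T_q$ is at most $Cd_q\exp(-c/(md_q^2))$. Since $d_q\le d_1\le Cm^{-3}$, this is at most $\gamma d_{q+1}/10$ for large $m$. The heat does not increase afterwards. This proves \eqref{rank}.

\emph{Step 4: the nest hides the last pulses.} Consider either $g$ or $\tilde g$ on $[T/2,T]$. By \eqref{rank} and Lemma~\ref{l:write}(a), each end of a layer of rank $q\ge1$ stays within $d_q/10$ of its position at time $T/2$, for as long as all layers survive. So none of these layers can shrink to a point. The other layers cannot do so either, by the estimates behind (W2): we have $\xi_K\ge\lambda/2-E$, and the new depths are at most $\lambda/4$ and differ by $\lambda/8m>2E$. Hence all layers survive until time $T$.

Let $x_*$ be the midpoint of the layer of rank $m$ at time $T/2$. For both solutions and all $t\in[T/2,T]$, there is an interface within $d_m$ of $x_*$. Thus $|v(x_*,t)-\tilde v(x_*,t)|\le2Ld_m$. The two solutions agree up to time $T/2$. So \eqref{kato2} with $\phi=(x-x_*)^+$ gives
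\begin{equation}\label{screen}
\int_0^T|\Gamma_g-\Gamma_{\tilde g}|\,dt\le\int_0^T|v(x_*,t)-\tilde v(x_*,t)|\,dt\le Cd_m .
\end{equation}
Therefore $\|\Gamma_g-\Gamma_{\tilde g}\|_{L_2}\le Cd_m^{1/2}$, where $1/d_m\ge\exp_{m-1}(1)$.

For both fluxes the interval $(\ell/2,\ell)$ remains solid. Reflection about $x=\ell$ and \eqref{tube2} then show that both traces are at most $-\kappa$, with $\kappa=c\phi_0$. So $g,\tilde g\in\G_R^\kappa$.

Given a small $\ep$, let $m$ be the least power of two with $m\ge\log^*(1/\ep)+3$. Then $\|\Gamma_g-\Gamma_{\tilde g}\|_{L_2}\le\ep$, while $\|g-\tilde g\|_{L_2}\ge c/m\ge c/\log^*(1/\ep)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A minimizer $g$ satisfies $\|\Gamma_g-\Gamma_{g_\dagger}\|_{L_2}\le2\ep$, so Theorem~\ref{t:mod}(a) applies. The two fluxes of Theorem~\ref{t:mod}(b) are compatible with the same measurement, so any method errs by at least half their distance for one of them. For $\ep=0$, uniqueness of the minimizer follows from Theorem~\ref{t:uniq}. By \cite[Theorem~2, Lemmas~3 and~C]{AP}, the interpolated discrete optimal controls $g^n$ eventually lie in $\G_{R+1}$ and satisfy $\mathscr J(g^n)\to0$. Theorem~\ref{t:mod}(a), with $R+1$ in place of $R$, gives $g^n\to g_\dagger$.
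\end{proof}

\subsection{Examples of Nonuniqueness}\label{s:non}
\begin{proof}[Proof of Theorem~\ref{t:non}]
We again use the level $v^1=0$.

(a) Let $x_*=\ell/2$, let $a>0$ be small, and put
\[
\Phi(x)=a\,e^{-1/|x-x_*|}\cos\Big(\frac{\pi}{\log 2}\log\frac{2|x-x_*|}{\ell}\Big).
\]
This function is smooth and positive at both ends. It changes sign where $|x-x_*|=r_k:=2^{-k-3/2}\ell$, $k\ge0$. Let $-a\le g\le0$.

Define $\Phi_k$ by replacing $\Phi$ on $\{|x-x_*|<r_k\}$ with $\pm a(r_k-|x-x_*|)$, the sign being opposite to that of the adjacent layers. Then $\Phi_k$ satisfies (A), with a Lipschitz constant independent of $k$. Adjacent layers have comparable lengths, and the heat of each is at most $Ca$ times its length.

By the Sturm property, the corresponding solution $v_k$ develops no new interface. As long as all layers survive, \eqref{stefan} and \eqref{balance} bound the displacement of each interface by $1/\gamma$ times the initial heat of its two layers, plus $aT/\gamma$ for the leftmost interface. For small $a$, independently of $k$, this is less than a quarter of the length of either layer. So all layers survive, and $|v_k(x_*,t)|\le Cr_k$ on $[0,T]$.

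Parts (a) and (b) of Lemma~\ref{l:basic} do not use the finiteness of $\Phi^{-1}(\V)$. They give $v_k\to v$ uniformly, so $v(x_*,t)\equiv0$ for every such $g$. The first inequality in \eqref{screen} now shows that $\Gamma_g$ does not depend on $g$.

(b) That a heat source can create a mushy region is classical; see \cite{BMP}. Choose constants $f>0$ and $\Phi<0$ with $b(\Phi)+fT/2=b_-$ and $fT\le\gamma$. For $g=0$ the enthalpy is $e=b(\Phi)+ft$. On $[T/2,T]$ it lies in $[b_-,b_-+\gamma/2]$, so $v=0$ there.

Let $\tilde g\le0$ be supported in $[T/2,T]$. By comparison $M=\tilde e-e\ge0$, and for $t\ge T/2$ we have $\tilde v\ge0$ and $M_t=\tilde v_{xx}$. Since $f$ is constant, $|\tilde v_x|\le\|\tilde g\|_{L_\infty}$ as in Lemma~\ref{l:basic}(a). Also $M\ge\gamma/2$ where $\tilde v>0$. Thus $|\tilde v_x|\le2\|\tilde g\|_{L_\infty}M/\gamma$. As in Lemma~\ref{l:struct}(a), the support of $M$ spreads from $x=0$ with speed at most $2\|\tilde g\|_{L_\infty}/\gamma$. If $T\|\tilde g\|_{L_\infty}<\gamma\ell$, it does not reach $x=\ell$ by time $T$, and $\Gamma_{\tilde g}=\Gamma_0$.
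\end{proof}

\end{document}
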